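\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\l{\lambda}
\def\Ad{{\rm Ad}\,}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\tin{{\mathrm{in}}}
\def\tout{{\mathrm{out}}}
\def\timesi{\overset{\tin}\times}
\def\timeso{\overset{\tout}\times}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Interaction and noninteraction of waves in two-dimensional dilation covariant field theory}
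\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanimoto proved that the massless waves of a two-dimensional M\"obius covariant net do not interact. We ask whether dilation covariance suffices. We show that it does if dilations along one lightray have singular spectrum on the waves moving along that ray. This holds in M\"obius covariant nets, and also whenever a single inclusion of double cone algebras is split.

Without such a condition the answer is negative. We construct a strictly local, additive, Poincar\'e and dilation covariant net, with a unique vacuum and the Bisognano-Wichmann property, whose waves have a nontrivial S-matrix. To our knowledge, interaction of waves had previously been established only in wedge-local models.
\end{abstract}

\section{Introduction}

A large spacetime symmetry restricts the collisions of massless excitations. In four dimensions, Buchholz and Fredenhagen showed that dilation covariance makes the S-matrix of massless particles of finite multiplicity trivial \cite{BF}. In two dimensions the relevant excitations are the ``waves'' of Buchholz \cite{Bu}, and their multiplicity is usually infinite. Tanimoto adapted the argument of \cite{BF} to waves under the stronger assumption of M\"obius covariance \cite{T1}. He pointed out the obstacle to using dilations alone: a dilation of one lightray may act nontrivially on vectors fixed by the translations of that ray. For dilation covariant nets, noninteraction is stated in \cite{T1} under the Bisognano-Wichmann property together with asymptotic completeness. Morinelli and Tanimoto later gave modular conditions under which dilation covariance implies M\"obius covariance, as well as examples where it does not \cite{MT}.

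In the other direction, interacting waves have been found in wedge-local models \cite{DT,T2,BT}. Strict locality of these models was left open, except in a dilation covariant family where the strictly local part turned out to have trivial S-matrix \cite{T2}. The scattering found in \cite{DM} concerns charged infraparticles of the free field. We know of no earlier local net, with or without dilations, in which waves have been shown to interact.

We prove two results. First, noninteraction holds in every dilation covariant net in which the action mentioned above has singular spectrum, for at least one of the two lightrays (Theorem \ref{noninteraction}). In a M\"obius covariant net this action is trivial, so the main theorem of \cite{T1} is a special case. The spectral condition also follows from the split property for one pair of double cones (Theorem \ref{split}). Neither the Bisognano-Wichmann property nor asymptotic completeness is needed. Second, the condition cannot be omitted: there is a dilation covariant local net with interacting waves (Theorem \ref{interaction}).

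The example comes from a Euclidean gas of dipoles of all sizes, written in the sine-Gordon representation (cf.\ \cite{FS}). We take the infinite volume limit with the correlation inequalities of Ginibre and of Fr\"ohlich and Park \cite{Gi,FP}. The ultraviolet estimates adapt the stochastic approach to the sine-Gordon model of \cite{Bar,GM}; see also \cite{LRV} for the martingale and \cite{BB} for Poincar\'e inequalities obtained scale by scale. We do not compute the S-matrix. Instead we show that noninteraction would contradict the first order term of a Euclidean four-point function. This step builds on the observation in \cite{T1} that asymptotic fields are conditional expectations.

Section \ref{prelim} fixes the setting, and Section \ref{nonint} contains the results on noninteraction. In Section \ref{subspace} we derive two properties of the collision states of any noninteracting net. In Section \ref{example} we construct the example and use these properties to show that it interacts. Section \ref{concluding} lists open questions, and the Appendix contains the stochastic estimates.

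\section{Preliminaries}\label{prelim}
\subsection{Dilation covariant nets}

We use the lightlike coordinates $u=a_0-a_1$, $v=a_0+a_1$. A double cone is a product $I\times J$ of bounded open intervals, and the standard wedges are $W_{\rm R}=\{u<0<v\}$ and $W_{\rm L}=-W_{\rm R}$.

A {\bf Poincar\'e covariant net} is an isotonous, local and additive family of von Neumann algebras $\A(O)$ on a separable Hilbert space $\H$, covariant under a continuous unitary representation $U$ of the proper orthochronous Poincar\'e group. The translations $T(a)$ have spectrum in the closed forward cone. Their invariant vectors are the multiples of a unit vector $\Omega$, which is $U$-invariant and cyclic for the net. By the Reeh-Schlieder theorem, $\Omega$ is then cyclic and separating for all double cone and wedge algebras.

The net is {\bf dilation covariant} if $U$ extends to dilations, still acting covariantly and fixing $\Omega$. The symmetry group then contains
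\[
\delta^u_s(u,v)=(e^su,v),\qquad \delta^v_s(u,v)=(u,e^sv).
\]
The {\bf Bisognano-Wichmann property} says that the modular group $\Delta^{it}$ of $\M:=\A(W_{\rm R})$ is the representation of the boosts of rapidity $-2\pi t$. An inclusion of von Neumann algebras is {\bf split} if there is an intermediate type I factor.

We use two theorems about a von Neumann algebra $\M$ with cyclic and separating vector $\Omega$.
\begin{itemize}
\item (Borchers \cite{Bor}) Let $T$ fix $\Omega$, have spectrum in the forward cone, and satisfy $\Ad T(a)\M\subset\M$ for $a\in W_{\rm R}$. Then $T$ extends to a representation of the Poincar\'e group in which $\Delta^{it}$ is the boost of rapidity $-2\pi t$.
\item (Takesaki \cite[Theorem IX.4.2]{Tak}) Let $\N\subset\M$ be invariant under $\Ad\Delta^{it}$, and let $e$ project onto $\overline{\N\Omega}$. Then there is a conditional expectation $E:\M\to\N$ with $exe=E(x)e$. The modular conjugation of $\M$ restricts to that of $\N e$, so that $(e\M e)'=e\M'e$ on $e\H$.
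\end{itemize}

\subsection{Scattering theory of waves}

Let $T_\pm(t)$ be the translation by $(a_0,a_1)=(t,\pm t)$. Thus $T_+$ shifts $v$ and $T_-$ shifts $u$. The spaces of {\bf waves} $\H_\pm$ consist of the $T_\pm$-invariant vectors, and $P_\pm$ are the projections onto them. The following facts are from \cite{Bu} and \cite[Section 2]{DT}.

The {\bf asymptotic fields} $\Phi_+^\tout(x)$, $\Phi_+^\tin(x)$, $\Phi_-^\tout(x)$, $\Phi_-^\tin(x)$ are strong limits of averages of translates of $x$, with $v\to+\infty$, $v\to-\infty$, $u\to+\infty$, $u\to-\infty$ respectively. All four exist for local $x$. Moreover, $\Phi_+^\tout$ and $\Phi_-^\tin$ map $\M$ into $\M$, and the other two map $\M'$ into $\M'$. For $\#=\tin,\tout$ there is a translation covariant isometry $\xi\otimes\eta\mapsto\xi\overset{\#}\times\eta$ from $\H_+\otimes\H_-$ onto a subspace $\H^\#$ of $\H$. It satisfies $\xi\overset{\#}\times\Omega=\xi$, $\Omega\overset{\#}\times\eta=\eta$ and
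\begin{equation}\label{action}
\Phi^\#_+(x)(\xi\overset{\#}\times\eta)=(P_+x\xi)\overset{\#}\times\eta,\qquad
\Phi^\#_-(x)(\xi\overset{\#}\times\eta)=\xi\overset{\#}\times(P_-x\eta).
\end{equation}
The {\bf S-matrix} is $S:\xi\timeso\eta\mapsto\xi\timesi\eta$. The net is {\bf noninteracting} if $S$ is the identity on $\H^\tout$. No other multiple of the identity is possible, since $S\Omega=\Omega$.

The ranges $\N_+=\Phi^\tout_+(\M)$ and $\N_-=\Phi_-^\tin(\M)$ are the algebras of $T_\pm$-invariant elements of $\M$. By Borchers' theorem they are invariant under the modular group. Hence $\R_\pm:=P_\pm\M P_\pm$ are von Neumann algebras on $\H_\pm$, with commutants $\R_\pm'=P_\pm\M'P_\pm$.

\section{Noninteraction of waves}\label{nonint}
\subsection{The action of dilations on waves}

In this section $\A$ is dilation covariant. We put
\[
Z_+(s)=U(\delta^v_s)|_{\H_+},\qquad Z_-(s)=U(\delta^u_s)|_{\H_-}.
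\]
These unitary groups commute with translations. They are trivial in a M\"obius covariant net \cite[Proposition 3.1]{T1}. Let $P^{\rm s}_\pm\le P_\pm$ be the projections onto their singular (pure point plus singular continuous) spectral subspaces. We write the proofs for the sign ``$-$''; exchanging $u$ and $v$ gives the other case.

For a double cone $O$, let $K(O)$ be the closure of $\{b\Omega:b=b^*\in\A(O)\}$. Then
\begin{equation}\label{real}
\<\eta,y\Omega\>=\<y^*\Omega,\eta\>\qquad\text{for }\eta\in K(O),\ y\in\A(O)'.
\end{equation}

\begin{lemma}\label{riesz}
We have $P_\pm^{\rm s}K(O)\subset K(O)$.
\end{lemma}
\begin{proof}
By translation we may assume that $O$ contains the origin, so that $\delta^u_sO\subset O$ for $s\le0$. On $\H\ominus\H_-$ the generator of $T_-$ is positive and injective, and its logarithm satisfies the Weyl relations with $U(\delta^u_s)$. So $U(\delta^u_s)$ has absolutely continuous spectrum there, and $P_-^{\rm s}$ is its singular projection on all of $\H$.

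Let $\eta\in K(O)$, and let $\zeta$ be orthogonal to $K(O)$ with respect to $\re\<\cdot,\cdot\>$. The function $\re\<\zeta,U(\delta_s^u)\eta\>$ is the Fourier transform of a finite complex measure, and it vanishes for $s\le0$. By the theorem of F. and M. Riesz, such a measure is absolutely continuous. Its singular part has Fourier transform $\re\<\zeta,U(\delta^u_s)P^{\rm s}_-\eta\>$. Therefore $\re\<\zeta,P_-^{\rm s}\eta\>=0$ for every such $\zeta$.
\end{proof}

\subsection{Proof of noninteraction}

The computation in part (a) below is that of \cite{BF,T1}, with Lemma \ref{riesz} in place of a weak limit of dilated observables.

\begin{theorem}\label{noninteraction}
Let $\A$ be a dilation covariant net.
\begin{itemize}
\item[(a)] If $\xi\in P_+^{\rm s}\H$ or $\eta\in P_-^{\rm s}\H$, then $\xi\timesi\eta=\xi\timeso\eta$. In particular, $\A$ is noninteracting if one of $Z_+,Z_-$ has singular spectrum.
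\item[(b)] If $Z_-$ has singular spectrum, then $\Phi_-^\tin(b)=\Phi_-^\tout(b)\in\A(O)$ for every double cone $O$ and every $b\in\A(O)$. The same holds for ``$+$''.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $O=I\times J$. By Lemma \ref{riesz} and the Reeh-Schlieder property, it suffices to consider $\eta\in K(O)\cap\H_-$. Take local operators $x_1,x_2,x_3$ localized in $\{u>\sup I\}$, $\{u<\inf I\}$ and $\{v<\inf J\}$ respectively. By locality,
\[
y_1=\Phi_+^\tin(x_1),\qquad y_2=\Phi_+^\tout(x_2),\qquad y_3=\Phi_-^\tout(x_3)
\]
belong to $\A(O)'$. Put $\xi=y_1\Omega$, $\xi'=y_2\Omega$ and $\eta'=y_3\Omega$. We have $y_2^*y_1\Omega\in\H_+$ and $y_3\eta\in\H_-$. Using \eqref{real} twice, we get
\[
\<\xi\timesi\eta,\xi'\timeso\eta'\>=\<\eta,y_1^*y_2y_3\Omega\>=\<y_2^*y_1\Omega,y_3\eta\>
=\<y_2^*y_1\Omega,\Omega\>\<\Omega,y_3\eta\>=\<\xi,\xi'\>\<\eta,\eta'\>.
\]
By density this holds for all $\xi,\xi'\in\H_+$ and $\eta'\in\H_-$. The choice $\xi'=\xi$, $\eta'=\eta$ gives $\|\xi\timesi\eta-\xi\timeso\eta\|=0$.

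(b) We may assume $b=b^*$. Put $\Phi=\Phi_-^\tout(b)$ and $\eta=\Phi\Omega=P_-b\Omega\in K(O)$. Let $y\in\A(O)'$, and let $z$ be a local operator in the right spacelike complement of $O$. Then $z$ commutes with $\Phi$, and \eqref{real} gives
\[
\<z\Omega,y\eta\>=\<\eta,z^*y\Omega\>=\<z\Omega,\Phi y\Omega\>.
\]
Hence $\Phi y\Omega=y\eta$ for all $y\in\A(O)'$, which implies that $\Phi$ commutes with $\A(O)'$. Taking $z$ in the left complement gives the same formula for $\Phi_-^\tin(b)$.
\end{proof}

If both $Z_\pm$ have singular spectrum, part (b) shows that the $T_+$-invariant and the $T_-$-invariant elements of $\A(O)$ together generate $\H^\tin=\H^\tout$ from $\Omega$. This extends the description of collision states by chiral observables in \cite{T1}.

\begin{theorem}\label{split}
Let $\A$ be dilation covariant, and let $\A(O_1)\subset\A(O_2)$ be split for one pair of double cones $O_1\subset O_2$. Then both $Z_\pm$ have singular spectrum. Hence $\A$ is noninteracting, and its in- and out-asymptotic fields coincide on local operators.
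\end{theorem}
\begin{proof}
We may assume $0\in O_1$. Write $x_s=\Ad U(\delta^u_s)(x)$. For $b\in\A(O_1)$, choose $s_n\to-\infty$ such that $b_{s_n}$ converges weakly to some $b_\infty\in\A(O_1)$. By the split property the vacuum state is normal on the tensor product $\A(O_1)\otimes\A(O_2)'$, so it is a norm limit of finite sums of normal product functionals. Therefore $\<y\Omega,(b_{s_n}-b_\infty)\Omega\>\to0$, uniformly for $y$ in bounded subsets of $\A(O_2)'$.

Let $O_2=I_2\times J_2$, and let $c$ be a local operator in $\{v<\inf J_2\}$. Taking $y=\Phi_-^\tout(c_{s_n})\in\A(O_2)'$, we obtain
\[
\<P_-c\Omega,\ P_-b\Omega-Z_-(-s_n)P_-b_\infty\Omega\>\to0.
\]
Thus $P_-b\Omega$ is the weak limit of $Z_-(-s_n)P_-b_\infty\Omega$. By the Riemann-Lebesgue lemma it has no absolutely continuous component. The vectors $P_-b\Omega$ are dense in $\H_-$.
\end{proof}

\section{Collision states of a noninteracting net}\label{subspace}

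Dilations play no role in this section.

\begin{lemma}\label{criterion}
Let $\A$ be a noninteracting Poincar\'e covariant net, and let $e$ be the projection onto $\H^\tin=\H^\tout$. Let $x\in\A(O_1)$ and $y\in\A(O_2)$, where $O_1,O_2$ are double cones.
\begin{itemize}
\item[(a)] If $O_1,O_2$ are spacelike or timelike separated, then $[exe,eye]=0$.
\item[(b)] If they are spacelike separated, then
\[
\|(1-e)xy\Omega\|\le\|x\|\,\|(1-e)y\Omega\|+\|y\|\,\|(1-e)x\Omega\|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The projection $e$ commutes with translations and, by \eqref{action}, with all asymptotic fields.

In the spacelike case we may assume $x\in\M'$ and $y\in\M$. The algebra $\N=\N_+\vee\N_-$ is invariant under the modular group of $\M$, and $\overline{\N\Omega}=e\H$. Let $E:\M\to\N$ be Takesaki's expectation. Then $eye=E(y)e$, and $E(y)$ commutes with $x$ and $e$. This gives (a) in this case. It also gives (b), because
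\[
(1-e)xy\Omega=(1-e)x(1-e)y\Omega+E(y)(1-e)x\Omega.
\]

In the timelike case we may assume $O_1\subset\{u,v>0\}$ and $O_2\subset\{u,v<0\}$. By locality and isotony, $x$ commutes with $\Phi_+^\tout(\M)$ and $\Phi_-^\tout(\M')$, while $y$ commutes with $\Phi_+^\tin(\M')$ and $\Phi_-^\tin(\M)$. The incoming and outgoing identifications of $e\H$ with $\H_+\otimes\H_-$ agree. So \eqref{action} shows that $exe\in(\R_+\otimes\R_-')'=\R_+'\otimes\R_-$, and that $eye$ commutes with $\R_+'\otimes\R_-$.
\end{proof}

\section{A dilation covariant net with interacting waves}\label{example}
\subsection{The Euclidean model}

Points of the Euclidean plane are written $x=(x_0,x_1)$. Our field has an internal variable $\sigma\in\RR$, which is the logarithm of a length. Let $\K$ be the real Hilbert space of distributions $g(x,\sigma)$ with norm
\[
\|g\|^2=\int d\sigma\int\frac{d^2p}{(2\pi)^2}\,\frac{|\hat g(p,\sigma)|^2}{p^2}.
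\]
The Euclidean group, including reflections, acts orthogonally on $\K$. So do the dilations $g\mapsto e^{-2s}g(e^{-s}x,\sigma-s)$. We call the group they generate the {\bf similarity group}. For an open set $D$, let $\K(D)$ be the closed span of the elements $f\otimes k$ with $f\in C_c^\infty(D)$, $\int f=0$ and $k\in L^2(\RR)$.

Let $k_r$ be the indicator function of $[r,r+1]$. A {\bf dipole} is a triple $b=(r,x,y)\in\RR\times\RR^2\times\RR^2$. We put
\begin{gather*}
a_b=\sqrt\pi\,(\delta_x-\delta_y)\otimes k_r,\qquad \ell=e^{-r}|x-y|,\\
d\nu=\ell^{-1/2}K_0(\ell)\,e^{-4r}\,dr\,dx\,dy,\qquad d\tilde\nu=2(1+\ell)^{1/2}d\nu,
\end{gather*}
where $K_0$ is the modified Bessel function. Both measures are invariant under similarities. The model is the Gaussian field over $\K$, weighted with $\exp(\l\int\wick{\cos\f(a_b)}\,d\nu)$. We now give a meaning to this expression. The norms $\|\cdot\|_p$ of functions of $b$ refer to $\tilde\nu$. The constants $C,c>0$ are independent of $\l$ and of all cutoffs.

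For $g\in\K$, let $G$ solve $-\nabla^2G=g$ and put $G_r=\int k_rG\,d\sigma$. Define
\[
(Bg)(b)=\<a_b,g\>=\sqrt\pi\,(G_r(x)-G_r(y)).
\]
Let $c_t$ be the Fourier multiplier $\exp(-e^{2(\sigma-t)}p^2)$, and put $C_t(b,b')=\<a_b,c_ta_{b'}\>$. With $\gamma(z)=\exp(-e^{2(t-\sigma)}|z|^2/4)$, its $t$-derivative is
\[
\dot C_t(b,b')=\frac12\int d\sigma\,k_rk_{r'}\,\big[\gamma(x-x')-\gamma(x-y')-\gamma(y-x')+\gamma(y-y')\big].
\]
There is a constant $\kappa$ such that, for $t\ge0$,
\begin{equation}\label{bounds}
\|Bg\|_2^2\le\kappa\|g\|^2,\qquad
\sup_b\|\dot C_t(b,\cdot)\|_1\le\kappa e^{-2t},\qquad
\omega_t(b):=\frac{e^{C_t(b,b)/2}}{2(1+\ell)^{1/2}}\le e^{t/2}.
\end{equation}
The first bound follows from $\|G_r(\cdot+z)-G_r\|_{L^2}\le|z|\,\|\nabla G_r\|_{L^2}$ and $\int\|\nabla G_r\|_{L^2}^2dr\le\|g\|^2$. The second follows from $\int\gamma\,dz=4\pi e^{2(\sigma-t)}$, since only $|r-r'|\le1$ and $r'\le\sigma\le r'+1$ contribute. For the third, integrate $\dot C_s(b,b)\le\min(1,\ell^2e^{2s})$ over $s<t$. The second bound implies that $\dot C_t$ has norm at most $\kappa e^{-2t}$ on both $L^2(\tilde\nu)$ and $L^\infty(\tilde\nu)$.

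Let $\f_t(g)$, $0\le t\le\infty$, be the centered Gaussian process with covariance $\<g,c_{s\wedge t}g'\>$. We denote its filtration by $\F_t$ and its expectation by $\EE_0$, and write $\f=\f_\infty$ and $\theta_t(b)=\f_t(a_b)$. For a bounded Borel set $\Lambda$ of dipoles and a bounded function $f$, put
\[
X_t(f)=\int_\Lambda f\,\wick{e^{i\theta_t}}\,d\nu=\int_\Lambda f\,\omega_te^{i\theta_t}\,d\tilde\nu,\qquad V_t=\re X_t(1).
\]
Wick ordering always refers to $\EE_0$. Let $\EE_{\Lambda,T}$ be the expectation with density proportional to $e^{\l V_T}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{uniform}
Let $0<\l<1/(8\kappa)$ and $T<\infty$.
\begin{itemize}
\item[(a)] $|\EE_{\Lambda,T}X_T(f)|\le C\|f\|_1$, and $\EE_{\Lambda,T}|X_T(f)|^4\le C(\|f\|_1+\|f\|_2)^4$.
\item[(b)] If $F:\RR^n\to{\mathbb C}$ is $1$-Lipschitz, then the variance of $F(\f_T(g_1),\dots,\f_T(g_n))$ under $\EE_{\Lambda,T}$ is at most $C$ times the operator norm of the matrix $(\<g_i,g_j\>)$.
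\end{itemize}
\end{lemma}

We write $\tau_x$ for Euclidean translations, $\tau_t=\tau_{(t,0)}$, and $\Theta$ for the reflection of $x_0$. A random variable is {\bf localized in $D$} if it is a function of the $\f(g)$ with $g\in\K(D)$.

\begin{proposition}\label{euclid}
For $0<\l<1/(8\kappa)$ there is a linear random process $\f(g)$, $g\in\K$, whose expectation $\EE$ has the following properties.
\begin{itemize}
\item[(E1)] It is invariant under similarities and ergodic under $\tau_t$.
\item[(E2)] $\EE[\overline{\Theta F}F]\ge0$ for $F\in L^2$ localized in $\{x_0>0\}$.
\item[(E3)] $e^{(1-C\l)\|g\|^2/2}\le\EE e^{\f(g)}\le e^{\|g\|^2/2}$.
\item[(E4)] There is a function $\rho=\rho_\l(\ell)$ with $1\le\rho\le C(1+\ell)^{1/2}$ such that, for $n=2,4$ and $Bg_j\in L^1\cap L^\infty$,
\[
\EE\,\wick{\f(g_1)\cdots\f(g_n)}=(-1)^{n/2}\l\int Bg_1\cdots Bg_n\,\rho\,d\nu+O(\l^2).
\]
The implied constant depends only on the norms $\|Bg_j\|_1$ and $\|Bg_j\|_\infty$.
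\end{itemize}
\end{proposition}
\begin{proof}
{\it The limit $T\to\infty$.} Under $\EE_0$, $X_t(f)$ is a continuous martingale. By \eqref{bounds}, $|X_0(f)|\le\|f\|_1$, and the real and imaginary parts have quadratic variation at most $\kappa\|f\|_2^2$. So they have exponential moments of all orders, uniformly in $t$, and $X_t(f)$ converges in every $L^p$, $p<\infty$, to a limit $X(f)$. Put $V=\re X(1)$ and define $\EE_\Lambda$ by the weight $e^{\l V}$. Lemma \ref{uniform} passes to this limit.

The variable $X(f)$ is a function of $\f$ alone. Indeed, $\EE_0[X_t(f)|\f]=\int_\Lambda f\,\wick{e^{i\f(c_ta_b)}}\,d\nu$. Conditioning this on $\F_s$ and letting $t\to\infty$ gives $X_s(f)$, so $\EE_0[X(f)|\f]=X(f)$.

The weight $\wick{e^{\f(g)}}$ shifts $\theta_t$ by $Bc_tg$, which tends to $Bg$ in $L^2$. Hence
\begin{equation}\label{shift}
\EE_0[V\wick{e^{\f(g)}}]=\int_\Lambda\cos(Bg)\,d\nu,\qquad
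\EE_\Lambda\wick{e^{\f(g)}}=\EE_\Lambda\exp\big(\l\,\re X(e^{iBg}-1)\big).
\end{equation}
By Lemma \ref{uniform}(a) and the symmetry $\f\to-\f$, we have $\EE_\Lambda X(f)=\int_\Lambda f\rho_\Lambda\,d\nu$ with $\rho_\Lambda$ real and $|\rho_\Lambda|\le C(1+\ell)^{1/2}$.

{\it The infinite volume limit.} Let $A,A_1,\dots,A_n$ be jointly Gaussian and centered, and let $j_i\ge0$. Ginibre's inequality, in the form of \cite{FP}, says that the mean of $\cos A$ under the normalized weight $\exp\sum j_i\cos A_i$ increases with each $j_i$. We apply it to Riemann sums for $V_T$ and let $T\to\infty$. It follows that $\EE_\Lambda\cos\f(g)$ and $\rho_\Lambda$ increase with $\Lambda$, and that $\rho_\Lambda\ge1$ on $\Lambda$.

Expanding the exponential shows that real shifts of the $A_i$ cannot increase the mean of $\exp\sum j_i\cos A_i$. With \eqref{shift}, this gives the upper bound of (E3) for $\EE_\Lambda$. The lower bound follows from Jensen's inequality and $\int_\Lambda(1-\cos Bg)\rho_\Lambda\,d\nu\le C\|g\|^2$.

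Let $\Lambda_n$ increase to a set of full measure. For fixed $\Lambda$, the interaction of $\Lambda\cap\Lambda_n$ converges to that of $\Lambda$ by the martingale bounds above. So $\EE_{\Lambda_n}e^{i\f(g)}$ increases to $\sup_\Lambda\EE_\Lambda\cos\f(g)$, whatever the sequence. Likewise $\rho_{\Lambda_n}$ increases to a limit $\rho$ independent of the sequence. By the uniform exponential bound, the finite-dimensional distributions converge, together with their moments and exponential moments. This defines $\EE$ and proves (E3). Similarities permute the sets $\Lambda$, so $\EE$ and $\rho$ are invariant. In particular $\rho$ depends only on $\ell$.

{\it Proof of (E4).} Put $g=\sum s_jg_j$ in the second formula of \eqref{shift}, and differentiate once in each $s_j$ at $0$. The term with one factor $X$ is $(-1)^{n/2}\l\int_\Lambda\prod Bg_j\,\rho_\Lambda\,d\nu$. The other terms carry at least two factors $\l$, and they are $O(\l^2)$ uniformly in $\Lambda$ by Lemma \ref{uniform}(a) and H\"older's inequality. Now let $\Lambda$ increase.

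{\it Ergodicity.} Translations tend weakly to zero on $\K$. Given $g$ and $n$, we can therefore find time translates $g_1,\dots,g_n$ of $g$ whose Gram matrix has norm at most $2\|g\|^2$. By Lemma \ref{uniform}(b), $n^{-1}\sum e^{i\f(g_j)}$ has variance at most $C\|g\|^2/n$. Its projection onto the $\tau_t$-invariant functions is that of $e^{i\f(g)}$, so this projection is constant. The functions $e^{i\f(g)}$ are total in $L^2$, and (E1) follows.

{\it Proof of (E2).} The Gaussian expectation $\EE_0$ is reflection positive. It suffices to treat $\EE_\Lambda$ for
\[
\Lambda=\{|r|,|x|,|y|\le n,\ |x_0|,|y_0|\ge1/n\}.
\]
Let $A_\e$ be the average over translations by vectors of length $\e<1/n$. It is a self-adjoint contraction of $\K$ and tends strongly to $1$ as $\e\to0$. Its second quantization $\Gamma(A_\e)$ is a Markov operator preserving $\EE_0$. So $V^\e=\Gamma(A_\e)V$ tends to $V$ in $L^2$, and $\EE_0e^{2\l V^\e}\le\EE_0e^{2\l V}$. Thus $e^{\l V^\e}\to e^{\l V}$ in $L^1$, and it suffices to treat the weight $e^{\l V^\e}$.

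The first formula of \eqref{shift} identifies $V^\e$ as $\int_\Lambda\wick{\cos\f(A_\e a_b)}\,d\nu$. The dipoles with both ends on the same side of $x_0=0$ contribute $V_++\Theta V_+$, with $V_+$ bounded and localized in $\{x_0>0\}$. The remaining dipoles have $|x-y|>2\e$, so their Wick factor is exactly $(|x-y|/\e)^{1/2}$. Fix a probability measure $\eta$ with smooth compactly supported density on the line $x_0=0$, and put $\Psi_r(x)=\sqrt\pi\,\f((A_\e\delta_x-\eta)\otimes k_r)$. These dipoles contribute
\[
2\int_{-n}^n dr\,e^{-4r}(e^r/\e)^{1/2}\iint dx\,dy\;K_0(e^{-r}|x-\Theta y|)\cos\big(\Psi_r(x)-\Theta\Psi_r(y)\big),
\]
where $x,y$ range over $\{|x|\le n,\ x_0\ge1/n\}$. With $w=(p^2+e^{-2r})^{1/2}$ we have
\[
K_0(e^{-r}|x-\Theta y|)=\int\frac{dp}{2w}\,e^{-w(x_0+y_0)}\cos p(x_1-y_1).
\]
Expanding both cosines writes the contribution as an integral, against a positive measure, of terms $Y\,\Theta Y$ with $Y$ real and localized in $\{x_0>0\}$. Expanding its exponential proves (E2).
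\end{proof}

\subsection{Reconstruction of the net}

We apply the Osterwalder-Schrader construction \cite[Section 6.1]{GJ}. The form in (E2) defines a Hilbert space $\H$, with vectors $[F]$ and $\Omega=[1]$. There are commuting self-adjoint operators $H\ge0$ and $P$ with $[\tau_xF]=e^{-x_0H-ix_1P}[F]$ for $x_0\ge0$. We put $T(a)=e^{i(a_0H-a_1P)}$. By ergodicity, $\ker H={\mathbb C}\Omega$.

The {\bf time-zero fields} are the variables $\f(\delta(x_0)h(x_1)\otimes k)$ with $h\in C_c^\infty(\RR)$ and $\int h=0$. Bounded functions of them act on $\H$ by multiplication. Let $\C(I)$ be the von Neumann algebra generated by those with $h$ supported in the open interval $I$. Writing $h=\chi'$ and applying a partition of unity to $\chi$ shows that $I\mapsto\C(I)$ is additive.

The positive time translates of these test functions are total in $\K(\{x_0>0\})$. To see this, let $f\in C_c^\infty(\{x_0>0\})$ have integral zero, and put $m(x_0)=\int f\,dx_1$. Let $\chi_n=n^{-1}\chi(\cdot/n)$ with $\chi\in C_c^\infty$ and $\int\chi=1$. Every time slice of $f-m\otimes\chi_n$ has integral zero. Moreover $m\otimes\chi_n\otimes k\to0$ in $\K$, because $m$ has a compactly supported primitive and $\|\chi_n\|_{L^2}\to0$. Consequently $\Omega$ is cyclic for the algebra generated by all $\Ad T(a)\C(I)$.

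\begin{lemma}\label{local}
We have $|P|\le H$. If $I$ and $J$ are at distance $d>0$, then $\C(I)$ commutes with $\Ad e^{isH}\C(J)$ for $|s|<d$.
\end{lemma}
\begin{proof}
Let $F\in L^2$ be localized in a disc $|x|<R$ and be an eigenvector of rotations. For $x_0>2R$,
\[
k(x):=\EE[\overline{\Theta F}\,\tau_xF]=\int e^{-x_0p_0-ix_1p_1}\,dm(p),
\]
where $e^{-2Rp_0}m$ is the spectral measure of $[\tau_RF]$. By rotation invariance, $k$ is an eigenfunction of $x_0\partial_1-x_1\partial_0$. By uniqueness of Laplace transforms, $m$ is an eigendistribution of the boost generator $p_1\partial_{p_0}+p_0\partial_{p_1}$. Its support is therefore boost invariant. As it lies in $\{p_0\ge0\}$, it lies in the forward cone. Every compact subset of the open half-plane lies in a disc contained in that half-plane, so translates of the vectors $[\tau_RF]$ are total. This proves $|P|\le H$.

For locality, let $F\in\C((-\infty,0))$ and $G\in\C((d,\infty))$ be bounded functions of time-zero fields. Let $\Xi,\Xi'$ be bounded and localized in $\{x_0>0>x_1\}$, and put $\xi=[\Xi]$, $\xi'=[\Xi']$. Such vectors are dense, because $e^{-x_0H-ix_1P}$ is real analytic in $x_1$ for $x_0>0$. We have
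\[
\EE[\overline{\Theta\tau_d\Xi}\;F\;\tau_tG\;\tau_d\Xi']=
\begin{cases}
\<\xi,e^{-dH}Fe^{-tH}Ge^{-(d-t)H}\xi'\>,&0\le t\le d,\\
\<\xi,e^{-(d+t)H}Ge^{tH}Fe^{-dH}\xi'\>,&-d\le t\le0.
\end{cases}
\]
On the left, $\tau_tG$ is localized in $\{x_1>d\}$ and the other factors in $\{x_1<0\}$. After a rotation by $\pi/2$, the left side has the form $\<\alpha,e^{-dH\pm itP}\beta\>$ with fixed vectors $\alpha,\beta$. So it is analytic for $|\im t|<d$. The two expressions on the right are analytic for $0<\pm\re t<d$ and continuous up to the imaginary axis. They therefore agree at $t=-is$ for $|s|<d$. This is the asserted commutation relation between the dense sets of vectors $e^{-dH}\xi$ and $e^{-dH}\xi'$.
\end{proof}

\begin{proposition}\label{net}
There is a dilation covariant net $\A_\l$ on $\H$, with translations $T$, vacuum $\Omega$ and the Bisognano-Wichmann property, such that $\C(I)\subset\A_\l(O)$ whenever the segment $L_I=\{a_0=0,\ a_1\in\bar I\}$ lies in $O$.
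\end{proposition}
\begin{proof}
Let $\A^0(O)$ be generated by the algebras $\Ad T(a)\C(I)$ with $I$ bounded and $L_I+a\subset O$. This net is translation covariant, additive and, by Lemma \ref{local}, local with positive energy. By the Reeh-Schlieder theorem, $\Omega$ is cyclic and separating for $\M=\A^0(W_{\rm R})$. Borchers' theorem extends $T$ to a representation $U$ of the Poincar\'e group whose boosts are the modular group of $\M$.

Let $\A_\l(O)$ be generated by all $\Ad U(\gamma)\C(I)$, where $\gamma$ is a Poincar\'e transformation with $\gamma L_I\subset O$. This net is isotonous, covariant and additive. We know that $\C(I)\subset\Ad T(a)\M$ if $L_I\subset W_{\rm R}+a$, and that $\C(I)\subset\Ad T(a)\M'$ if $L_I\subset W_{\rm L}+a$. Since boosts preserve $\M$, it follows that $\A_\l(W_{\rm R})=\M$ and $\A_\l(W_{\rm L})\subset\M'$. The first relation is the Bisognano-Wichmann property. The second gives locality, because two spacelike separated compact segments lie in opposite wedges.

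Euclidean dilations commute with $\Theta$ and preserve the half-plane. They induce a continuous unitary group $D(s)$ on $\H$ which fixes $\Omega$, scales $T$, and maps $\C(I)$ to $\C(e^sI)$. Thus $D(s)$ preserves $\M$ and commutes with its modular group. So $D$ extends $U$ and acts covariantly on $\A_\l$.
\end{proof}

\subsection{Proof of interaction}

From now on we use only the internal vector $k_0$, and write $q(h)=\f(\delta(x_0)h(x_1)\otimes k_0)$.

\begin{lemma}\label{twopoint}
There is a measure $\varrho$ on $[0,\infty)$, of total mass at most $1$ and with $\varrho((0,\infty))\le C\l$, such that $q(h)\Omega$ has the spectral measure
\[
|\hat h(p_1)|^2\,\frac{dp_1\,d\varrho(\mu^2)}{4\pi p_0},\qquad p_0=\sqrt{p_1^2+\mu^2}.
\]
\end{lemma}
\begin{proof}
This is the K\"all\'en-Lehmann argument. By (E1) and (E3), the covariance of the variables $\f(f\otimes k_0)$ is a Fourier multiplier $s(p^2)/p^2$ with $1-C\l\le s\le1$. Disintegrate the spectral measure of $q(h)\Omega$ with respect to $p_1$, and take the Fourier transform in $t$ of $\<q(h)\Omega,e^{-|t|H-ix_1P}q(h)\Omega\>$. Since $|P|\le H$, we find for almost every $p_1$ a positive measure $\varrho$ on $[0,\infty)$ with
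\[
\frac{s(z)}z=\int\frac{d\varrho(\mu^2)}{z+\mu^2}\qquad\text{for almost all }z>p_1^2.
\]
By uniqueness of Stieltjes transforms, $\varrho$ does not depend on $p_1$. Letting $z\to\infty$ shows that its mass is at most $1$. Letting $z\to0$ gives $\varrho(\{0\})\ge1-C\l$.
\end{proof}

\begin{lemma}\label{massless}
If $\A_\l$ is noninteracting, then the spectral measure of $e\,q(h)\Omega$ is carried by $\{p_0=|p_1|\}$.
\end{lemma}
\begin{proof}
Write $h=\chi'$. As $e$ commutes with translations, the spectral measure of $e\,q(\chi')\Omega$ is $|\hat\chi(p_1)|^2m$, for a measure $m$ independent of $\chi$. By Lemma \ref{twopoint}, $0\le m\le p_1^2\,dp_1\,d\varrho/(4\pi p_0)$. So $m$ is tempered, and it is finite on the strip $|p_1|\le1$.

Let $\chi$ be real and supported in $(-\e,\e)$. Apply Lemma \ref{criterion}(a) to bounded truncations of $q(\chi')$ and their translates. We find that $\<q(\chi')\Omega,T(a)e\,q(\chi')\Omega\>$ is real when $|u|,|v|>4\e$. Now let $\chi$ tend to the delta function. It follows that the Fourier transform of $n=m(p)-m(-p)$ is supported in $\{uv=0\}$. Being tempered, it has finite order, so it is annihilated by $(uv)^N$ for some $N$.

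Let $p_u,p_v$ be the momenta dual to $u,v$. Then $\partial_{p_u}^N\partial_{p_v}^Nn=0$, and $n$ vanishes where $p_up_v<0$. On the half-plane $p_u>0$, the distribution $\partial_{p_u}^Nn$ is a polynomial in $p_v$ which vanishes for $p_v<0$. Hence it is zero there. Likewise $\partial^N_{p_v}n=0$ for $p_v>0$. So $m$ has a polynomial density in the open forward cone. This polynomial is integrable over a half-strip, and is therefore zero.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{interaction}
For all sufficiently small $\l>0$, the waves of $\A_\l$ interact. Thus there is a local, additive, Poincar\'e and dilation covariant net, with a unique vacuum and the Bisognano-Wichmann property, whose S-matrix is nontrivial.
\end{theorem}
\begin{proof}
Suppose that $\A_\l$ is noninteracting. Put $R=2\log(1/\l)$. We estimate a scalar product $\<\xi,\psi\>$ in two ways.

{\it The vector $\psi$.} Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=2\pi$. For $j=1,2,3$ put $h_j=\chi''(\cdot-3j)$, $g_j=\delta(x_0)h_j(x_1)\otimes k_0$ and $q_j=\f(g_j)$. Let $\psi=[\wick{q_1q_2q_3}]$. It differs from $q_1q_2q_3\Omega$ by a fixed linear combination of the vectors $q_j\Omega$.

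The massless part of $q_j\Omega$ lies in $\H_++\H_-\subset e\H$. So Lemma \ref{twopoint} gives $\|(1-e)q_j\Omega\|\le C\l^{1/2}$. Replace each $q_j$ by $q_j1_{\{|q_j|\le R\}}$. By (E3), this changes $q_j\Omega$ and $q_1q_2q_3\Omega$ by $O(e^{-cR^2})$. The truncated operators have norm at most $R$ and are mutually spacelike separated. Two applications of Lemma \ref{criterion}(b) give
\begin{equation}\label{psi}
\|(1-e)\psi\|\le CR^2\l^{1/2}.
\end{equation}

{\it The vector $\xi$.} Fix $f_0\in C_c^\infty(-1,1)$ with $\int f_0=1$. Put $f(x)=f_0(x_0-R)f_0(x_1)$, $g=-\nabla^2f\otimes k_0$ and $\xi=[\f(g)]$. If the spatial factor of $f$ is replaced by a function $h$ of integral zero, this vector becomes
\[
-(H^2-P^2)\int f_0(t-R)\,e^{-tH}q(h)\Omega\,dt,
\]
which $e$ annihilates by Lemma \ref{massless}. For $h=f_0-n^{-1}f_0(\cdot/n)$, the corresponding test functions converge to $g$ in $\K$. Hence $e\xi=0$.

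We have $Bg(b)=\sqrt\pi\,\<k_r,k_0\>(f(x)-f(y))$. Its $L^1$ and $L^\infty$ norms do not depend on $R$. The product $Bg\cdot B\Theta g$ vanishes unless $|r|\le1$ and $|x-y|\ge2R-2$. Also $\<g,\Theta g\>=0$. So (E4) and the exponential decay of $K_0$ give
\[
\|\xi\|^2=\EE\,\wick{\f(\Theta g)\f(g)}\le C(\l e^{-R/2}+\l^2)\le C\l^2.
\]
Together with \eqref{psi} and $e\xi=0$, this yields
\begin{equation}\label{upper}
|\<\xi,\psi\>|\le CR^2\l^{3/2}.
\end{equation}

{\it The four-point function.} Put $\zeta=x_1+ix_0$ and $G=\re\zeta^{-2}$. The potentials
\[
G_j(x)=-\frac1{2\pi}\int\log|\zeta-y|\,h_j(y)\,dy
\]
are bounded and Lipschitz. Integrating by parts twice gives $G_j=G+O(|\zeta|^{-3})$ at infinity, with the corresponding estimates for derivatives. In particular $\nabla G_j\in L^1$, so $Bg_j\in L^1\cap L^\infty$. Since $f$ vanishes near $x_0=0$, we have $\<g,g_j\>=0$. By (E4) and the symmetry $x\leftrightarrow y$ of $\nu$,
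\[
\<\xi,\psi\>=\EE\,\wick{\f(g)q_1q_2q_3}=-2\l\int f(x)\,Q(x)\,dx+O(\l^2),
\]
where
\begin{align*}
Q(x)&=\int W(z)\prod_{j=1}^3\big(G_j(x+z)-G_j(x)\big)\,dz,\\
W(z)&=\pi^2\int_{-1}^1\<k_r,k_0\>^4e^{-4r}\,\big[\ell^{-1/2}K_0(\ell)\rho(\ell)\big]_{\ell=e^{-r}|z|}\,dr.
\end{align*}
The function $W$ is radial, integrable and exponentially decaying, uniformly in $\l$. Since $\rho\ge1$, we have $m_4:=\int W|z|^4dz\ge c$.

Let $x$ lie in the support of $f$. The region $|z|>R/2$ contributes $O(e^{-cR})$ to $Q(x)$. For $|z|\le R/2$, Taylor's formula gives
\[
\prod_j\big(G_j(x+z)-G_j(x)\big)=\prod_jz\cdot\nabla G_j+\tfrac12(z\cdot\nabla)(z\cdot\nabla G)^3+O\big((|z|^4+|z|^5)R^{-11}\big).
\]
The first term is odd in $z$ and integrates to zero. For the second we use
\[
\int Wz_az_bz_cz_d\,dz=\frac{m_4}8(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\]
The function $G$ is harmonic and homogeneous of degree $-2$, and $|\nabla G|^2=4|\zeta|^{-6}$. Therefore
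\[
Q(x)=\frac{3m_4}{16}\,{\rm div}\big(|\nabla G|^2\nabla G\big)+O(R^{-11})=9m_4|\zeta|^{-8}G+O(R^{-11}).
\]
On the support of $f$ we have $\zeta=iR+O(1)$, so $G=-R^{-2}+O(R^{-3})$. We conclude that
\[
\<\xi,\psi\>=18\,m_4\l R^{-10}+O(\l R^{-11}+\l^2).
\]
As $R=2\log(1/\l)$, this contradicts \eqref{upper} for small $\l$.
\end{proof}

Theorems \ref{noninteraction} and \ref{split} now give the following.

\begin{corollary}
For small $\l>0$, both groups $Z_\pm$ of $\A_\l$ have a nonzero absolutely continuous part. The net $\A_\l$ is not M\"obius covariant, and no inclusion of its double cone algebras is split.
\end{corollary}

\begin{remark}\label{onefield}
The continuum of internal components is needed only for dilation covariance. The restriction of $\f$ to the test functions $f\otimes k_0$ satisfies (E1)--(E4), except for dilation invariance. The same proofs then give a Poincar\'e covariant net with interacting waves which is built from the gradient of a single scalar field.
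\end{remark}

\section{Concluding remarks}\label{concluding}

In a dilation covariant net, waves can interact only through the absolutely continuous parts of $Z_+$ and $Z_-$, and this does happen in the nets $\A_\l$. So the obstacle noticed in \cite{T1} is real, and the split property removes it.

We have not determined the S-matrix of $\A_\l$, nor whether $\H^\tin=\H^\tout$. We also do not know whether the net of Remark \ref{onefield} has the split property. The existence of a local net which is interacting and asymptotically complete with respect to waves is not decided here, and neither is the strict locality left open in \cite{T2,BT}.

\appendix
\section{Proof of Lemma \ref{uniform}}

Fix $\Lambda$ and $T$. Replace $\theta_t$, $B$ and $\omega_0$ by their $\tilde\nu$-averages over the cells of a finite partition of $\Lambda$. Define $\omega_t=\omega_0\,e^{(C_t-C_0)(b,b)/2}$ with the new covariance. The bounds \eqref{bounds} are preserved, since averaging is contractive and $|\dot C_t|\le1$. The original quantities are recovered as the mesh tends to zero, since $\theta_T$ and its covariance are continuous in $b$. We may thus assume that $\theta_t$ takes values in a finite-dimensional subspace of $L^2(\tilde\nu)$.

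Write $\f_t=c_0^{1/2}\beta_*+\int_0^t\dot c_s^{1/2}d\beta_s$. Here $\beta_*$ is the standard Gaussian process over $\K$, and $\beta$ is an independent cylindrical Wiener process. Put
\[
u_t(\theta)=\EE_0\exp\Big(\l\int_\Lambda\omega_T\cos(\theta+\theta_T-\theta_t)\,d\tilde\nu\Big),\qquad F_t=\nabla\log u_t,
\]
with the gradient taken in $L^2(\tilde\nu)$. These functions are smooth and periodic in $\theta$. By Girsanov's theorem, under $\EE_{\Lambda,T}$ the law of $\beta_*$ is weighted by $u_0(\theta_0)$, and
\begin{equation}\label{sde}
d\beta_t=\dot c_t^{1/2}B^*F_t(\theta_t)\,dt+dw_t,\qquad
d\theta_t=\dot C_tF_t(\theta_t)\,dt+B\dot c_t^{1/2}dw_t,
\end{equation}
where $w$ is a Wiener process independent of $\beta_*$. For $Y_t=\omega_te^{i\theta_t}$, It\^o's formula gives $dY_t=iY_t\,d\theta_t$. Differentiating $u_t$ shows that $F_t(\theta)$ is the mean of $-\l\,\im Y_T$ for the solution of \eqref{sde} started at $\theta_t=\theta$. Writing $\EE^{t,\theta}$ for this mean, we obtain
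\begin{equation}\label{force}
F_t(\theta)=-\l\,\omega_t\sin\theta-\l\,\EE^{t,\theta}\int_t^T\omega_s\cos\theta_s\;\dot C_sF_s(\theta_s)\,ds.
\end{equation}

Let $m=\sup_{t,\theta}e^{-t/2}\|F_t(\theta)\|_\infty$, which is finite. By \eqref{bounds} and \eqref{force}, $m\le\l+\l\kappa m$. Hence $m\le2\l$.

(a) We have
\[
X_T(f)=X_0(f)+i\int_0^T\!\!\int_\Lambda fY_t\,\dot C_tF_t(\theta_t)\,d\tilde\nu\,dt+M_T,
\]
where $M$ is a martingale with $M_0=0$. The first two terms are bounded by $\|f\|_1$ and $2\l\kappa\|f\|_1$. The real and imaginary parts of $M$ have quadratic variation at most $\kappa\|f\|_2^2$. Both claims follow.

(b) Let $L(t)$ be the Lipschitz constant of $F_t$ in $L^2(\tilde\nu)$. It is continuous in $t$, and $L(T)\le\l e^{T/2}$. Suppose that $L(s)\le2\l e^{s/2}$ on $[t,T]$. By Gronwall's lemma, the distance between two solutions $\theta_s$ of \eqref{sde} with the same noise grows on $[t,T]$ by at most a factor $e^{4\l\kappa/3}\le2$. The integrand in \eqref{force} has Lipschitz constant at most $e^{s/2}\kappa e^{-2s}(me^{s/2}+L(s))\le4\l\kappa e^{-s}$. So
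\[
L(t)\le\l e^{t/2}+8\kappa\l^2<2\l e^{t/2}.
\]
By continuity, $L(t)\le2\l e^{t/2}$ on all of $[0,T]$.

Now shift $(\beta_*,w)$ by a Cameron-Martin vector of norm $\delta$. By \eqref{bounds} and Gronwall's lemma, $\theta_t$ changes by at most $C\delta$. The drift of $\beta_t$ then changes by at most $C\delta e^{-t/2}$. So $(\beta_*,\beta)$ changes by a Cameron-Martin vector of norm at most $C\delta$. Since $c_0+\int_0^T\dot c_t\,dt\le1$, the vector $(\f_T(g_j))_j$ changes by at most $C\delta\,\|(\<g_i,g_j\>)\|^{1/2}$.

It remains to note that the law of $(\beta_*,w)$ satisfies the Poincar\'e inequality with constant $2$. For $w$ this is the Gaussian Poincar\'e inequality. The logarithm of the weight of $\beta_*$ depends on finitely many coordinates, and its Hessian has norm at most $\kappa L(0)\le1/2$, so the Brascamp-Lieb inequality \cite{BL} applies to it. The Poincar\'e inequality is stable under products, and (b) follows. \qed

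\end{document}
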